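\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Decompositions of pyramids at every scale]{Rigid bases and decompositions of Gromov's pyramids at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

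\begin{document}
\begin{abstract}
Miyamoto showed that a pyramid is, in a unique way, a direct sum of pyramids of finite observable diameter and at most one copy of the maximum pyramid. We extend this to every scale $0<r\le\infty$, and show that the resulting splitting occurs, asymptotically uniquely, in every sequence of metric measure spaces converging to the pyramid. All these splittings are factors of a single canonical decomposition, which is the finest rigid one and whose fibres are idempotent for the $\ell^\infty$-product. As an application, a pyramid has a unique representation by an extended metric measure space if and only if it is a direct sum of concentrated pyramids.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An \emph{mm-space} is a complete separable metric space $X$ with a Borel probability measure $\mu_X$. Gromov \cite[Chapter $3\frac12$]{Gr} compactified the set $\X$ of mm-spaces by the space $\Pi$ of \emph{pyramids}, and Shioya \cite{S} metrized it. We write $X_k\to\cP$ if the pyramids associated with $X_k$ converge weakly to $\cP$. The limit remembers only the distributions of $1$-Lipschitz maps on $X_k$. It is natural to ask which partitions of the $X_k$ it nevertheless determines.

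Miyamoto \cite{M} treated parts that lie infinitely far apart. For countably many weights $a_n>0$ of sum $1$, his \emph{direct sum} $\sum_n\cP_n^{a_n}$ consists of the mm-spaces $X$ with $\mu_X=\sum_na_n(f_n)_*\mu_{Z_n}$ for some $Z_n\in\cP_n$ and $1$-Lipschitz maps $f_n\colon Z_n\to X$. It is a pyramid \cite[Theorem 1.1]{M}. He proved that every pyramid is uniquely a direct sum of pyramids of finite observable diameter and at most one copy of $\X$ \cite[Theorems 1.2 and 1.3]{M}. His proof shrinks the metric and uses the classification of scale-invariant pyramids in \cite{KNS}. It gives no information on a pyramid of finite observable diameter.

Our first result covers all scales. Let $0<r\le\infty$, and let $D(\alpha,s)$ be the two-point space with distance $s$ and masses $\alpha,1-\alpha$. We call a pyramid $\cP$
\begin{itemize}
\item \emph{$r$-connected} if for each $0<\alpha<1$ there is $s<r$ with $D(\alpha,s)\notin\cP$;
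\item \emph{$r$-dissipated} if it contains every mm-space of diameter less than $r$.
\end{itemize}

\begin{dfn}
Let $J$ be at most countable, and let $a_n>0$, $n\in J$, have sum $1$. An \emph{$r$-splitting} of a sequence $(X_k)$ with \emph{data} $(a_n,\cP_n)_{n\in J}$ is a choice of pairwise disjoint Borel sets $X_{k,n}\subset X_k$ such that
\[
\mu_{X_k}(X_{k,n})\to a_n,\qquad X_{k,n}\to\cP_n,\qquad \liminf_{k\to\infty}d_{X_k}(X_{k,n},X_{k,m})\ge r\quad(n\ne m).
\]
It is \emph{reduced} if all $\cP_n$ are $r$-connected, except at most one, which is $r$-dissipated.
\end{dfn}

\begin{thm}\label{thm:scale}
For every pyramid $\cP$ and every $0<r\le\infty$ there are data $(a_n,\cP_n)_{n\in J}$, unique up to relabelling, with the following properties.
\begin{enumerate}
\item Every sequence $X_k\to\cP$ has a reduced $r$-splitting $(X_{k,n})$ with these data.
\item If $(X'_{k,m})_{m\in J'}$ is any reduced $r$-splitting of the same sequence, there are bijections $\sigma_k\colon J\to J'$ that preserve the data and satisfy $\sum_n\mu_{X_k}(X_{k,n}\triangle X'_{k,\sigma_k(n)})\to0$.
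\item We have $\cP\subset\sum_n\cP_n^{a_n}$, and every member of this direct sum with diameter at most $r$ belongs to $\cP$.
\end{enumerate}
\end{thm}

The case $r=\infty$ contains Miyamoto's existence and uniqueness theorems (Section~\ref{sec:sum}). For finite $r$ one cannot expect equality in (iii), since all $D(\alpha,s)$ with $s\ge r$ have the same data.

A pyramid may be $r$-connected for every $r$ and still determine a nontrivial partition (Example~\ref{ex:gauss}). Our second result finds the finest such partition. Put $K=[-\infty,\infty]^{\N}$. An \emph{observable} on $X$ is a sequence $\eta\colon X\to K$ of real $1$-Lipschitz functions. For a Borel map $p$ from $X$ to a compact metric space $B$, let $\cL(X,p)$ be the weak closure of the set of laws of $(p,\eta)$ on $B\times K$, where $\eta$ ranges over all observables.

\begin{dfn}
A \emph{decomposition of $\cP$ over $B$} is a Hausdorff limit $\cF=\lim_k\cL(X_k,p_k)$ with $X_k\to\cP$. We say that $(p_k)$ \emph{realizes} $\cF$ on $(X_k)$. All members of $\cF$ have the same marginal $\beta$ on $B$, and $(B,\beta)$ is the \emph{base}. A \emph{factor} of $\cF$ is its image $\pi_*\cF$ under a Borel map $\pi\colon B\to B'$. It is \emph{isomorphic} to $\cF$ if $\pi$ is invertible modulo null sets.
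\begin{itemize}
\item $\cF$ is \emph{rigid} if, whenever $(p_k)$ and $(q_k)$ realize it on the same sequence, every limit point of the laws of $(p_k,q_k)$ lies on the graph of a Borel map.
\item $\cF$ is \emph{idempotent} if, for all $\lambda,\lambda'\in\cF$ with disintegrations $\lambda_y,\lambda'_y$ over $B$, it contains
$\lambda\times_B\lambda':=\int_B\delta_y\otimes\lambda_y\otimes\lambda'_y\,d\beta(y)$. Here $K\times K$ is identified with $K$.
\end{itemize}
\end{dfn}

Thus rigidity means that the partition of $X_k$ is asymptotically determined up to a change of labels. A decomposition also has \emph{fibres} $\cQ_y$, $y\in B$, which are the smallest pyramids carrying the laws $\lambda_y$ (Lemma~\ref{lem:fibre}).

\begin{thm}\label{thm:main}
Every pyramid $\cP$ has a decomposition $\cF_\cP$ that is both rigid and idempotent. It is unique up to isomorphism and has the following properties.
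\begin{enumerate}
\item It is realized on every sequence $X_k\to\cP$.
\item Every rigid decomposition of $\cP$ is a factor of $\cF_\cP$, and $\cF_\cP$ is a factor of every idempotent decomposition of $\cP$.
\item Almost every fibre satisfies $\cQ_y\times_\infty\cQ_y=\cQ_y$. The base is one point if and only if $\cP\times_\infty\cP=\cP$.
\end{enumerate}
\end{thm}

By (ii), no strictly finer decomposition is rigid. The splittings of Theorem~\ref{thm:scale} will be obtained as factors of $\cF_\cP$.

Finally, we consider representations. Gigli, Suzuki and Vincini \cite{GSV} proved that every pyramid is represented by an extended metric measure space (\emph{emm-space}; see Section~\ref{sec:rep}). They showed that the representation is unique for concentrated pyramids, and that it is not unique in general. We determine exactly when it is unique.

\begin{thm}\label{thm:rep}
The base of $\cF_\cP$ is a measurable factor of every emm-space representing $\cP$. Moreover, the following are equivalent.
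\begin{enumerate}
\item All emm-spaces representing $\cP$ are isomorphic.
\item $\cP$ is a direct sum of concentrated pyramids.
\item For all $R,\eps>0$, the number of $1$-Lipschitz functions $X\to[-R,R]$ with mutual $L^1$-distances at least $\eps$ is bounded uniformly in $X\in\cP$.
\item Almost every fibre of $\cF_\cP$ is the one-point pyramid $\{*\}$.
\end{enumerate}
\end{thm}

The equivalence of (ii) and (iii) parallels the covering number criterion \cite[Theorem 1.6]{M}, with functions in place of points.

Several ideas come from elsewhere. Idempotent pyramids and dissipation with atoms were studied in \cite{EKM}. Theorem~\ref{thm:scale} resembles concentration-compactness and the cluster decomposition of Ne\v set\v ril and Ossona de Mendez \cite{NO}. To prove Theorem~\ref{thm:main}, we adapt Robinson's construction of existentially closed models. The self-couplings of such a model form a compact semigroup, and the base comes from its least projection, as in the Jacobs--de Leeuw--Glicksberg theory \cite{EFHN}. The base is an analogue of model-theoretic algebraic closure. Related factors are invariants of weak equivalence of group actions \cite{IoT,IbT}.

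Section 2 describes pyramids through laws of observables. Sections 3, 4 and 5 prove Theorems~\ref{thm:main}, \ref{thm:scale} and~\ref{thm:rep}, respectively.

\section*{Notation}
\begin{itemize}
\item Cubes carry the metric $\|\cdot\|_\infty$. The map $\tau_N\colon K\to[-N,N]^N$ keeps the first $N$ coordinates and truncates them.
\item A Borel set of positive measure is regarded as an mm-space with the normalized restricted measure.
\item A random variable often stands for its law. We write $(b;\zeta)$ for a variable in $B\times K$.
\item A finite or countable tuple of variables in $[-\infty,\infty]$ or $K$ is regarded as one variable in $K$, padded with zeros if necessary.
\item ``A function of'' means ``almost surely a Borel function of''.
\end{itemize}

\section{Preliminaries}

\subsection{Pyramids}
We write $Y\prec X$ if there is a measure-preserving $1$-Lipschitz map $X\to Y$. A pyramid is a nonempty, box-closed, downward closed and directed subset of $(\X,\prec)$, for instance $\cP_X=\{Y\in\X\mid Y\prec X\}$. The product $\cP\times_\infty\cQ$ is the smallest pyramid containing the $\ell^\infty$-products $X\times_\infty Y$ with $X\in\cP$, $Y\in\cQ$. Let $\cM(\cP;N)$ be the compact set of measures $\nu$ with $([-N,N]^N,\nu)\in\cP$. We use the following facts.
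\begin{enumerate}
\item[(P1)] $\Pi$ is compact and metrizable. We have $\cP_k\to\cP$ if and only if $\cM(\cP_k;N)\to\cM(\cP;N)$ in the Hausdorff sense for all $N$ \cite[Theorem 3.7]{OS}, \cite[Theorem 6.12]{S}.
\item[(P2)] A sequence $Y_1\prec Y_2\prec\cdots$ converges to the box closure of $\bigcup_N\cP_{Y_N}$, and every pyramid is such a limit \cite[Proposition 1.12]{EKM}, \cite[Lemma 7.14]{S}.
\item[(P3)] Let $\operatorname{diam}X\le r\le\infty$, let $(x_j)$ be dense in $X$, and let $s_N\uparrow r$ with $s_N<r$. The images of $X$ in $[0,s_N]^N$ under $x\mapsto(\min\{d_X(x,x_j),s_N\})_{j\le N}$ box-converge to $X$. Indeed, the distortion of these maps tends to $0$ on compact sets.
\end{enumerate}
We use McShane's extension of $1$-Lipschitz functions without comment.

\subsection{Systems of laws}
We need the following consequence of Lusin's theorem.
\begin{enumerate}
\item[(C)] Suppose that $(b_k,\zeta_k)\to(b,\zeta)$ in law and that all $b_k$ have the same law. Then $(\pi(b_k),\zeta_k)\to(\pi(b),\zeta)$ for every Borel map $\pi$ into a compact metric space. In particular, $(b,z_k(b))\to(b,z(b))$ in law if and only if $z_k\to z$ in measure.
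\end{enumerate}

Call a function on $K$ \emph{elementary} if it is $\varphi\circ\tau_N$ for some $N$ and some $1$-Lipschitz $\varphi$. Let $\Theta$ be the set of maps $K\to K$ with elementary coordinates. These maps are continuous, and $\Theta$ is closed under composition. Every map $x\mapsto(x_{\sigma(j)})_j$ is a uniform limit of members of $\Theta$, so the enumeration of tuples will not matter.

\begin{dfn}
A \emph{system over $B$} is a nonempty closed set $\cF$ of laws on $B\times K$ such that:
\begin{enumerate}
\item[(S1)] if $(b;\zeta)\in\cF$ and $\theta\in\Theta$, then $(b;\theta\zeta)\in\cF$;
\item[(S2)] any two members are the marginals $(b;\zeta)$ and $(b;\zeta')$ of some $(b;\zeta,\zeta')\in\cF$.
\end{enumerate}
We write $\gen{b;\zeta}$ for the closure of $\{(b;\theta\zeta)\mid\theta\in\Theta\}$, and $\gen\zeta$ if $B$ is a point.
\end{dfn}

The sets $\gen{b;\zeta}$ and $\cL(X,p)$ are systems. By compactness, Hausdorff limits of systems are systems, and (S2) extends to countably many members. Coupling a dense sequence shows that every system has the form $\gen{b;\zeta}$. By (C), $\pi_*\gen{b;\zeta}=\gen{\pi(b);\zeta}$ for every Borel $\pi$.

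\begin{lem}\label{lem:real}
Every system over $B$ is a limit of systems $\cL(Y_N,p_N)$.
\end{lem}
\begin{proof}
Write the system as $\gen{b;\zeta}$. Equip $Y_N=B\times[-N,N]^N$ with the metric $d_B/N+\|\cdot\|_\infty$ and the law of $(b,\tau_N\zeta)$. Let $p_N$ be the projection to $B$. Every $1$-Lipschitz function on $Y_N$ is within $(\operatorname{diam}B)/N$ of an elementary function of $\zeta$. Conversely, each elementary function of $\zeta$ is a $1$-Lipschitz function on $Y_N$ for large $N$.
\end{proof}

Put $\cL(\cP)=\{\nu\mid(\tau_N)_*\nu\in\cM(\cP;N)\text{ for all }N\}$.

\begin{lem}\label{lem:pyr}
The map $\cP\mapsto\cL(\cP)$ is a homeomorphism and an order isomorphism from $\Pi$ onto the set of systems over a point. The set $\cL(\cP_X)$ is the closure of the set of laws of observables on $X$.
\end{lem}
\begin{proof}
Padding with zeros gives $(\tau_N)_*\cL(\cP)=\cM(\cP;N)$, and the padded maps $\tau_N$ tend uniformly to the identity of $K$. This proves the last assertion. With (P1) it also shows that $\cP_k\to\cP$ if and only if $\cL(\cP_k)\to\cL(\cP)$. By (P2), $\cL(\cP)$ is a limit of systems, hence a system. By (P3), $\cL(\cP)\subset\cL(\cQ)$ if and only if $\cP\subset\cQ$. Surjectivity follows from Lemma~\ref{lem:real} and the compactness of $\Pi$.
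\end{proof}

By these two lemmas, the decompositions of $\cP$ are exactly the systems $\gen{b;\zeta}$ with $\gen\zeta=\cL(\cP)$.

\begin{lem}\label{lem:transfer}
If $\cF$ is realized on $(X_k)$, then so is every factor $\pi_*\cF$.
\end{lem}
\begin{proof}
Let $(p_k)$ realize $\cF$. Approximate $\pi$ in $\beta$-measure by finitely valued maps that are continuous $\beta$-almost everywhere. The continuous mapping theorem and a diagonal argument give Borel maps $\pi_k$ with $(p_k,\pi_k(p_k))\to(b,\pi(b))$ in law, where $b$ has law $\beta$. This limit lies on a graph. Hence, along any subsequence, $(p_k,\eta_k)\to(b,\eta)$ implies $(\pi_k(p_k),\eta_k)\to(\pi(b),\eta)$. Thus $(\pi_k\circ p_k)$ realizes $\pi_*\cF$.
\end{proof}

\begin{lem}\label{lem:rigid}
A decomposition $\cF$ is rigid if and only if $\gen{b;\zeta}=\gen{b';\zeta}=\cF$ implies that $b'$ is a function of $b$.
\end{lem}
\begin{proof}
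If $(p_k)$ and $(q_k)$ realize $\cF$ on $(X_k)$, every limit point of $\cL(X_k,(p_k,q_k))$ is a system $\gen{b,b';\zeta}$ with $\gen{b;\zeta}=\gen{b';\zeta}=\cF$. By Lemma~\ref{lem:real}, every such system arises in this way.
\end{proof}

\section{The canonical decomposition}

\subsection{Idempotent and rigid decompositions}

\begin{lem}\label{lem:idem}
Let $\lambda$ be the law of $(b;\zeta)$. If $\lambda\times_B\lambda\in\gen{b;\zeta}$, then $\gen{b;\zeta}$ is idempotent. In particular, the system $\gen{\zeta;\zeta}$ over $K$ is idempotent for every $\zeta$.
\end{lem}
\begin{proof}
By (S1), the system contains the product over $B$ of $(b;\theta\zeta)$ and $(b;\theta'\zeta)$ for all $\theta,\theta'\in\Theta$. By (C), the operation $\times_B$ is separately continuous on laws with marginal $\beta$. Take limits in one factor and then in the other. For the last assertion, $\lambda\times_B\lambda$ is the law of $(\zeta;\zeta,\zeta)$.
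\end{proof}

The next proposition gives all the uniqueness statements in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:compare}
If $\gen{b;\zeta}$ is idempotent and $\gen{c;\zeta}$ is rigid, then $c$ is a function of $b$.
\end{prop}
\begin{proof}
Put $\cG=\gen{b,c;\zeta}$. Let $\eta_1,\eta_2,\dots$ be conditionally independent given $b$, each with the conditional law of $\zeta$. By idempotence, $(b;\eta_1,\eta_2,\dots)\in\gen{b;\zeta}$. Lift this law to $\cG$ and apply (S2). We obtain a coupling with
\[
(b,c;\zeta,\eta_1,\eta_2,\dots)\in\cG
\]
in which $(b,c,\zeta)$ and $(b,\eta_1,\eta_2,\dots)$ keep their laws.

For $\psi\in C(K)$, the variables $\psi(\eta_n)-\E[\psi(\zeta)\mid b]$ are uniformly bounded and mutually orthogonal. They therefore tend weakly to $0$ in $L^2$. It follows that $(b,c;\zeta,\eta_n)\to(b,c;\zeta,\zeta')$ in law, where $(c',\zeta')$ is a conditionally independent copy of $(c,\zeta)$ given $b$. Hence $(b,c;\zeta,\zeta')\in\cG$, and so $\gen{c;\zeta,\zeta'}=\gen{c;\zeta}$. By symmetry, $\gen{c';\zeta,\zeta'}=\gen{c;\zeta}$ as well.

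By Lemma~\ref{lem:rigid}, $c'$ is a function of $c$. Since $c$ and $c'$ are conditionally independent given $b$, the variable $c'$ is a function of $b$. The same then holds for $c$.
\end{proof}

\begin{lem}\label{lem:fibre}
For a decomposition $\cF$ over $(B,\beta)$ there is a measurable family of pyramids $(\cQ_y)_{y\in B}$, smallest up to null sets, such that each $\lambda\in\cF$ satisfies $\lambda_y\in\cL(\cQ_y)$ for almost every $y$. If $\cF$ is idempotent, then $\cQ_y\times_\infty\cQ_y=\cQ_y$ for almost every $y$.
\end{lem}
\begin{proof}
Let $V$ run through a countable base of the space of laws on $K$. The essential union of the sets $\{y\mid\lambda_y\in V\}$, $\lambda\in\cF$, is attained by countably many $\lambda$. Couple all these laws, for all $V$, into one $\lambda^*\in\cF$. Define $\cQ_y$ by $\cL(\cQ_y)=\gen{\lambda^*_y}$. This family is measurable, being the pointwise limit of the pyramids of $([-N,N]^N,(\tau_N)_*\lambda^*_y)$.

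For $\lambda\in\cF$ and almost every $y$, each basic neighbourhood of $\lambda_y$ contains a marginal of $\lambda^*_y$. Thus $\lambda_y\in\cL(\cQ_y)$. Minimality holds because $\lambda^*\in\cF$.

If $\cF$ is idempotent, then $\lambda^*_y\otimes\lambda^*_y\in\gen{\lambda^*_y}$ almost everywhere. By Lemma~\ref{lem:idem}, $\cL(\cQ_y)$ is closed under products of measures. By (P3), this property is equivalent to $\cQ_y\times_\infty\cQ_y=\cQ_y$.
\end{proof}

\subsection{Construction}
Fix $\cP$, and call a tuple of random variables \emph{admissible} if its law is in $\cL(\cP)$.

\begin{lem}\label{lem:generic}
There is an admissible $\xi$ with bounded coordinates such that $(\xi;\eta)\in\gen{\xi;\xi}$ whenever $(\xi,\eta)$ is admissible. In particular, $\gen\xi=\cL(\cP)$.
\end{lem}
\begin{proof}
Consider the triples $(m,l,V)$, where $V$ belongs to a countable base of the space of laws on $[-\infty,\infty]^{m+l}$. List them so that each appears infinitely often. We construct admissible finite tuples, each extending the preceding one in law.

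Given the current tuple $(\xi_1,\dots,\xi_n)$ and the next triple $(m,l,V)$, ask whether $m\le n$ and some admissible extension $(\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_l)$ satisfies
\[
(\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_l)\in V.
\]
If so, append such $\eta_1,\dots,\eta_l$. They may be truncated, since $V$ is open. Otherwise append $0$. Kolmogorov's theorem gives $\xi$, which is admissible because $\cL(\cP)$ is closed.

Now let $(\xi,\eta)$ be admissible, and let $V$ contain $(\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_l)$. The answer was affirmative whenever $(m,l,V)$ occurred with $n\ge m$. Hence $V$ contains $(\xi_1,\dots,\xi_m,\xi_{j_1},\dots,\xi_{j_l})$ for some indices $j_i$. Since $m,l,V$ are arbitrary, $(\xi;\eta)\in\gen{\xi;\xi}$. The last assertion follows from (S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\xi$ from Lemma~\ref{lem:generic}, let $\nu$ be its law, and put $H=L^2(K,\nu)$. An admissible pair $(\xi,\xi')$ with both marginals $\nu$ defines a contraction $T$ of $H$ by
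\[
(Tu)(\xi)=\E[u(\xi')\mid\xi].
\]
The set $S$ of these operators contains the identity and is closed under adjoints. It is compact in the weak operator topology, because the set of such couplings is compact and the marginals are fixed.

The set $S$ is also closed under products. Let $(\xi,\xi')$ and $(\xi',\xi'')$ define $T_1$ and $T_2$, and make $\xi,\xi''$ conditionally independent given $\xi'$. By Lemma~\ref{lem:generic}, both $(\xi';\xi)$ and $(\xi';\xi'')$ lie in $\gen{\xi;\xi}$. This system is idempotent by Lemma~\ref{lem:idem}. Hence $(\xi,\xi'')$ is admissible, and its operator is $T_1T_2$.

For $T\in S$, the powers $(T^*T)^n$ converge strongly to the orthogonal projection $Q_T$ onto $\{u\mid\|Tu\|=\|u\|\}$. Thus $Q_T\in S$. If $T$ is a product of two orthogonal projections, $Q_T$ projects onto the intersection of their ranges. So the orthogonal projections in $S$ are directed downwards, and their strong limit $Q\in S$ is the least of them.

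An orthogonal projection that preserves positivity and constants is a conditional expectation \cite[Chapter 13]{EFHN}. Therefore $Q=\E[\,\cdot\mid h]$ for a Borel map $h\colon K\to B:=[0,1]$. Put $b=h(\xi)$ and
\[
\cF_\cP:=\gen{b;\xi}=h_*\gen{\xi;\xi}.
\]

\emph{Idempotence.} The coupling that defines $Q$ consists of two conditionally independent copies $\xi,\xi'$ given $b$. It is admissible, so $(\xi;\xi,\xi')\in\gen{\xi;\xi}$. Hence $(b;\xi,\xi')\in\cF_\cP$, and Lemma~\ref{lem:idem} applies.

\emph{Rigidity.} Suppose that $\gen{b_1;\zeta}=\gen{b_2;\zeta}=\cF_\cP$. Choose $\theta^i_n\in\Theta$ with $(b_i;\theta^i_n\zeta)\to(b;\xi)$ for $i=1,2$. Let $(b_1,b_2,\xi_1,\xi_2)$ be a limit point in law of $(b_1,b_2,\theta^1_n\zeta,\theta^2_n\zeta)$. The law of $(b_1,b_2)$ is unchanged, $b_i=h(\xi_i)$, and $(\xi_1,\xi_2)$ is admissible. Let $T\in S$ be its operator.

By minimality $Q\le Q_{QT}$, so $\|QTu\|=\|u\|$ for all $u$ in the range of $Q$. For $u=f\circ h$ with $f$ bounded, this reads
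\[
\|\E[f(b_2)\mid b_1]\|_2=\|f(b_2)\|_2.
\]
Thus $b_2$ is a function of $b_1$, and Lemma~\ref{lem:rigid} applies.

\emph{Proof of (i).} Let $X_k\to\cP$. By Lemma~\ref{lem:pyr}, there are observables $\xi_k$ on $X_k$ converging in law to $\xi$. For any observables $\eta_k$, every limit point of $(\xi_k,\eta_k)$ is admissible, hence lies in $\gen{\xi;\xi}$. Conversely, $(\xi_k;\theta\xi_k)\to(\xi;\theta\xi)$ for all $\theta\in\Theta$. Thus $(\xi_k)$ realizes $\gen{\xi;\xi}$, and Lemma~\ref{lem:transfer} gives (i).

\emph{Proof of (ii) and uniqueness.} Let $\cF'$ be a decomposition of $\cP$, realized by $(q_k)$ on $(X_k)$. By (i), some $(p_k)$ realizes $\cF_\cP$ on the same sequence. A limit point of $\cL(X_k,(p_k,q_k))$ has the form $\gen{b,c;\zeta}$, with $\gen{b;\zeta}=\cF_\cP$ and $\gen{c;\zeta}=\cF'$. We apply Proposition~\ref{prop:compare}. If $\cF'$ is rigid, then $c$ is a function of $b$. If $\cF'$ is idempotent, then $b$ is a function of $c$. If it is both, the two decompositions are isomorphic.

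\emph{Proof of (iii).} The first assertion is Lemma~\ref{lem:fibre}. The decomposition over a point is always rigid. It is therefore isomorphic to $\cF_\cP$ exactly when it is idempotent, that is, when $\cP\times_\infty\cP=\cP$.
\end{proof}

\subsection{An example}

\begin{ex}\label{ex:gauss}
Let $\Gamma^k$ be the standard Gaussian space of dimension $k$. Let $X_k=\sigma\Gamma^1\times_2\Gamma^k$, with coordinates $(x_0,x)$, where $x_0$ has variance $\sigma^2$. The systems $\cL(X_k,x_0)$ over $[-\infty,\infty]$ increase to a decomposition $\cF$ of $\cP=\lim X_k$. It is idempotent, since two observables can be placed on disjoint blocks of the coordinates $x$.

If $\sigma\le1$, then $\cP=\lim\Gamma^k$ satisfies $\cP\times_\infty\cP=\cP$, so the canonical base is a point. We show that $\cF=\cF_\cP$ if $\sigma>1$, so that the base is then a Gaussian line.

Suppose that $\gen{b;\zeta}=\gen{b';\zeta}=\cF$. Since $(b';b')\in\cF$, the variable $b'$ is a limit in measure of elementary functions of $\zeta$. Hence $(b;b')\in\cF$, and so $(b,b')$ is the limit in law of $(x_0,f_k)$ for $1$-Lipschitz functions $f_k$ on $X_k$. Gaussian concentration gives $\operatorname{Var}f_k\to\sigma^2$, while the Poincar\'e inequality gives
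\[
\operatorname{Var}f_k\le\sigma^2\E|\partial_0f_k|^2+\E|\nabla_xf_k|^2\le\sigma^2-(\sigma^2-1)\E|\nabla_xf_k|^2.
\]
Thus $\E|\nabla_xf_k|^2\to0$, and $f_k-\E[f_k\mid x_0]\to0$ in $L^2$. These conditional expectations are $1$-Lipschitz in $x_0$. By the Arzel\`a--Ascoli theorem, $b'$ is a function of $b$, so $\cF$ is rigid.

On the other hand, $\cP$ is $r$-connected for every $r$. Otherwise some $1$-Lipschitz functions on $X_k$ would converge in law to a two-point distribution. Composing them with a bounded Lipschitz function that takes two different constant values near the two points would contradict the Poincar\'e inequality.
\end{ex}

\section{Splitting at a given scale}

Fix $0<r\le\infty$. Throughout this section, $s$ denotes a number with $0<s<r$.

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:scale} (i)]
Let $\cF=\cF_\cP$, with base $(B,\beta)$. Let $U$ be the set of measurable functions $u\colon B\to[0,1]$ such that $(b;se)\in\cF$ for every $s$, where $e\in\{0,1\}$ and $\Pr(e=1\mid b)=u(b)$. This set is weak-$*$ closed and contains $0$. If $u,v\in U$, then $1-u\in U$ by (S1). Also $uv\in U$, by idempotence and by taking the minimum of two conditionally independent variables.

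Call $E\subset B$ a \emph{cut} if $1_E\in U$. The cuts form a $\sigma$-algebra. A \emph{component} is a cut of positive measure on which each $u\in U$ is almost everywhere $0$ or almost everywhere $1$. Modulo null sets, two components are equal or disjoint. List the components as $B_1,B_2,\dots$, and let $B_0$ be the complement of their union. This is also a cut.

Put $a_n=\beta(B_n)$ and $J=\{n\mid a_n>0\}$. For $n\in J$, consider the conditional laws of $\zeta$ given $b\in B_n$, for $(b;\zeta)\in\cF$. By (C) they form a system. By Lemma~\ref{lem:pyr} this system is $\cL(\cP_n)$ for a pyramid $\cP_n$.

\begin{clm}
For $n\ge1$, the pyramid $\cP_n$ is $r$-connected.
\end{clm}
\begin{proof}
Suppose that $0<\alpha<1$ and $D(\alpha,s)\in\cP_n$ for all $s$. For each $s$, take $(b;f)\in\cF$ such that $f$ has conditional law $(1-\alpha)\delta_0+\alpha\delta_s$ on $B_n$. Since $B_n$ is a cut, (S2) and (S1) give
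\[
\bigl(b;\ \min\{f_+,\,s1_{B_n}(b)\}\bigr)\in\cF.
\]
The second variable takes the values $0$ and $s$. Its conditional probability $u_s(b)$ of being $s$ has mean $\alpha$ on $B_n$. By rescaling, $u_s$ satisfies the condition defining $U$ at all scales up to $s$. A weak-$*$ limit point as $s\uparrow r$ therefore lies in $U$ and has mean $\alpha$ on $B_n$. This is impossible on a component.
\end{proof}

\begin{clm}
If $a_0>0$, then $\cP_0$ is $r$-dissipated.
\end{clm}
\begin{proof}
Take a sequence $(u_j)$ that is $L^1$-dense in $U$ and repeats each term infinitely often. Let $e=(e_j)\in\{0,1\}^\N$ have conditionally independent coordinates given $b$, with $\Pr(e_j=1\mid b)=u_j(b)$. By idempotence, $(b;se)\in\cF$ for all $s$.

Because of the repetitions, every $x\in\{0,1\}^\N$ satisfies
\[
\Pr(e=x\mid b)=1_{E_x}(b),\qquad E_x:=\{y\mid u_j(y)=x_j\text{ for all }j\}.
\]
This function is a decreasing limit of finite products of the $u_j$ and $1-u_j$, so $E_x$ is a cut. By density, $E_x$ is a component if it has positive measure. Hence $\beta(E_x\cap B_0)=0$, and the law of $e$ given $b\in B_0$ has no atoms.

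Every probability measure on $[0,s]^N$ is a Borel image of this law. It is therefore a limit of images under maps depending on finitely many coordinates. Every map $\{0,s\}^l\to[0,s]^N$ is $1$-Lipschitz, so all these measures belong to $\cL(\cP_0)$. The claim follows from (P3).
\end{proof}

Now let $X_k\to\cP$. Define $\pi\colon B\to\{0,1,\dots,\infty\}$ by $\pi=n$ on $B_n$, where the target is the one-point compactification. By Theorem~\ref{thm:main} (i) and Lemma~\ref{lem:transfer}, some $(q_k)$ realizes $\pi_*\cF$ on $(X_k)$. The sets $Z_{k,n}=q_k^{-1}(n)$ satisfy $\mu_{X_k}(Z_{k,n})\to a_n$. They also satisfy $Z_{k,n}\to\cP_n$, because observables on $Z_{k,n}$ extend to $X_k$.

Since $B_n$ is a cut, for each $s$ there are $1$-Lipschitz functions $f_k$ on $X_k$ with $f_k-s1_{Z_{k,n}}\to0$ in measure. A diagonal argument gives $s_k\to r$, $\eps_k\to0$, $l_k\to\infty$, Borel sets $W_k$ with $\mu_{X_k}(W_k)\to1$, and $1$-Lipschitz functions $f_{k,n}$ such that
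\[
|f_{k,n}-s_k1_{Z_{k,n}}|\le\eps_k\quad\text{on }W_k\qquad(n\in J,\ n\le l_k).
\]
Put $X_{k,n}=Z_{k,n}\cap W_k$. For $n\le l_k$ and $m\ne n$, the distance between $X_{k,n}$ and $X_{k,m}$ is at least $s_k-2\eps_k$. Removing sets of vanishing measure does not change the limits. This is the required splitting.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:scale} (ii)]
Let $(a'_m,\cP'_m)$ be the data of the second splitting. Pass to a subsequence along which all the limits
\[
c_{nm}=\lim_k\mu_{X_k}(X_{k,n}\cap X'_{k,m})
\]
exist. In both splittings, finitely many pieces eventually carry all but an arbitrarily small mass. Hence $\sum_mc_{nm}=a_n$ and $\sum_nc_{nm}=a'_m$.

Suppose that $\cP_n$ is $r$-connected and $c_{nm}>0$. The function $\min\{d_{X_k}(\cdot,X'_{k,m}),s\}$ vanishes on $X'_{k,m}$ and is eventually equal to $s$ on every other fixed piece of the second splitting. Restricting it to $X_{k,n}$ shows that $D(c_{nm}/a_n,s)\in\cP_n$ for all $s$. Thus $c_{nm}=a_n$.

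We next show that $\cP'_m$ is not $r$-dissipated. Suppose that it is, and fix an integer $q\ge3a'_m/a_n$. For each $s$, there are $1$-Lipschitz maps $X'_{k,m}\to[0,s]^q$ whose laws tend to the uniform measure on $q$ points at mutual distance $s$. Restrict them to $X_{k,n}\cap X'_{k,m}$. A limit point of the resulting laws lies in $\cL(\cP_n)$, is supported on these points, and gives each of them mass at most $a'_m/(qa_n)\le1/3$. Merging points gives $D(\alpha_s,s)\in\cP_n$ with $1/3\le\alpha_s\le2/3$. Letting $s\uparrow r$ and using closedness, we contradict the $r$-connectedness of $\cP_n$.

Hence $\cP'_m$ is $r$-connected, and by symmetry $c_{nm}=a'_m$. The connected pieces of the two splittings therefore correspond bijectively. Any remaining mass belongs to the dissipated piece on both sides. We obtain a bijection $\sigma\colon J\to J'$ with $c_{n\sigma(n)}=a_n=a'_{\sigma(n)}$. It follows that
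\[
\sum_n\mu_{X_k}(X_{k,n}\triangle X'_{k,\sigma(n)})\to0,
\]
and so $\cP_n=\cP'_{\sigma(n)}$.

This argument applies within every subsequence. Thus the infimum of the last sum over all data-preserving bijections tends to $0$ along the whole sequence.
\end{proof}

\subsection{Comparison with direct sums}\label{sec:sum}

\begin{proof}[Proof of Theorem~\ref{thm:scale} (iii)]
The argument applies to any $r$-splitting of a sequence $X_k\to\cP$. By the definition of the direct sum, a cube with a measure $\nu$ belongs to $\sum_n\cP_n^{a_n}$ if and only if $\nu=\sum_na_n\nu_n$ for measures $\nu_n\in\cL(\cP_n)$ on that cube.

Each $\nu\in\cM(\cP;N)$ is a limit of laws of $1$-Lipschitz maps $X_k\to[-N,N]^N$. Restricting them to the pieces and passing to a subsequence gives such an expression for $\nu$. This proves the inclusion.

For the converse, (P3) reduces us to $\nu=\sum_na_n\nu_n$ on $[0,s]^N$. Choose $1$-Lipschitz maps $X_{k,n}\to[0,s]^N$ whose laws tend to $\nu_n$. For a finite set $J_0\subset J$ and large $k$, the pieces indexed by $J_0$ are at least $s$ apart. The corresponding maps therefore combine to a $1$-Lipschitz map, which extends to $X_k$. Letting $k\to\infty$ and then $J_0\uparrow J$ gives $\nu\in\cL(\cP)$.
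\end{proof}

\begin{rem}\label{rem:M}
We explain how \cite[Theorems 1.2 and 1.3]{M} follow. By (P3), the only $\infty$-dissipated pyramid is $\X$. Moreover, $\infty$-connectedness is equivalent to finiteness of the $\kappa$-observable diameter for all $0<\kappa<1$.

Indeed, if $D(\alpha,s)\in\cP$ for all $s$, this diameter is infinite for $\kappa<\min\{\alpha,1-\alpha\}$. Conversely, if it is infinite for some $\kappa$, the laws of $1$-Lipschitz functions with median $0$ on members of $\cP$ are not tight on $\R$. After a change of sign, some limit $f\in\cL(\cP)$ has $\alpha:=\Pr(f=\infty)\in(0,1/2]$. Letting $t\to\infty$ in $\min\{(f-t)_+,s\}$ gives $D(\alpha,s)\in\cP$ for all $s$.

Existence is now Theorem~\ref{thm:scale} (iii) with $r=\infty$. For uniqueness, take any direct sum of the form considered in \cite{M}. Approximate its summands by mm-spaces and place these at mutual distance at least $k$, with the given weights. By the preceding proof, every limit point of the resulting sequence is the given direct sum. Theorem~\ref{thm:scale} (ii) then applies.
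\end{rem}

\section{Uniqueness of representations}\label{sec:rep}

We use the definitions of \cite{GSV}. An \emph{emm-space} is a Polish space $X$ with a Borel probability measure and a complete, lower semicontinuous extended metric whose topology refines the given one. An \emph{isomorphism} is a measure-preserving map that is isometric on a set of full measure. By the Lusin--Souslin theorem, it is an isomorphism of probability spaces.

Let $\cP_X$ consist of the mm-spaces that are images of $X$ under measure-preserving maps which are $1$-Lipschitz on a set of full measure. We say that $X$ \emph{represents} $\cP$ if the box closure of $\cP_X$ is $\cP$. A pyramid $\cP$ is \emph{concentrated} if the spaces $\mathrm{Lip}_1(Y)/\R$, $Y\in\cP$, with the quotient Ky Fan metric, are uniformly totally bounded. Equivalently, they form a Gromov--Hausdorff precompact family \cite[Chapter 7]{S}.

Let $L(X)$ be the class of bounded measurable functions that are $1$-Lipschitz on a set of full measure. For a random variable $\zeta$ in $\R^\N$, let $X_\zeta$ be the emm-space $\R^\N$ with the product topology, the extended metric $\|\cdot\|_\infty$ and the law of $\zeta$.

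\begin{lem}\label{lem:model}
Every emm-space is isomorphic to some $X_\zeta$. The class $L(X_\zeta)$ consists of the bounded limits in measure of elementary functions. The space $X_\zeta$ represents $\cP$ if and only if $\gen\zeta=\cL(\cP)$.
\end{lem}
\begin{proof}
Take a set of full measure in $X$ that is a countable union of compact sets. In each of them, take the closures $C$ of the members of a countable base. The countably many functions $\min\{d_X(\cdot,C),R\}$, $R\in\N$, are lower semicontinuous and $1$-Lipschitz. If $C$ shrinks to a point $x\in C$, lower semicontinuity gives $d_X(y,C)\to d_X(y,x)$. So these functions define a map $\zeta\colon X\to\R^\N$ that is isometric on a set of full measure.

A bounded limit in measure of elementary functions lies in $L(X_\zeta)$, as one sees from an almost everywhere convergent subsequence. Conversely, let $f\in L(X_\zeta)$ and $\eps>0$. By Lusin's theorem, $f$ is continuous and $1$-Lipschitz on a compact set $C$ of measure at least $1-\eps$. By compactness, there is $N$ with
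\[
|f(x)-f(y)|\le\|\tau_Nx-\tau_Ny\|_\infty+\eps\qquad(x,y\in C).
\]
The elementary function $x\mapsto\min_{y\in C}\{f(y)+\|\tau_Nx-\tau_Ny\|_\infty\}$ is within $\eps$ of $f$ on $C$.

Hence every $Y\in\cP_{X_\zeta}$ satisfies $\cL(\cP_Y)\subset\gen\zeta$. Also, $\cP_{X_\zeta}$ contains the increasing sequence of cubes with the laws of $\tau_N\zeta$. The last assertion follows from (P2) and Lemma~\ref{lem:pyr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Put $\cF=\cF_\cP$. If $X_\zeta$ represents $\cP$, then $\gen{\zeta;\zeta}$ is an idempotent decomposition of $\cP$. By Theorem~\ref{thm:main} (ii), there is a Borel map $\pi$ with
\[
\cF=\gen{\pi(\zeta);\zeta}.
\]
This proves the first assertion. By Lemma~\ref{lem:fibre}, condition (iv) means that $\eta$ is a function of $b$ for every $(b;\eta)\in\cF$.

(iv)$\Rightarrow$(i). Let $X_\zeta$ and $X_{\zeta'}$ represent $\cP$. By the last display and (iv), we may write $\zeta=z(b)$ and $\zeta'=z'(b)$, where $z$ and $z'$ are invertible modulo null sets and
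\[
\gen{b;z(b)}=\cF=\gen{b;z'(b)}.
\]
By (C), $z'$ is an almost everywhere limit of maps $\theta_n\circ z$ with $\theta_n\in\Theta$. Thus $z'\circ z^{-1}$ is $1$-Lipschitz on a set of full measure. The same holds for its inverse, so it is an isomorphism.

(i)$\Rightarrow$(iv). Suppose that (iv) fails. Then some $(b;f)\in\cF$, with $f$ real and bounded, has $f$ not a function of $b$. Recall that $\cF=\gen{b;\xi}$, with $\xi$ as in Lemma~\ref{lem:generic} and $b=h(\xi)$. Couple $f$ and $\xi$ conditionally independently given $b$. By idempotence $(\xi,f)$ is admissible, and $f$ is not a function of $\xi$. By Lemma~\ref{lem:model}, both $X_\xi$ and $X_{(\xi,f/2)}$ represent $\cP$.

Call a representation $X$ \emph{maximal} if $L(X)$ contains every bounded measurable $g$ such that $(\eta,g)$ is admissible for all sequences $\eta$ in $L(X)$. This property is invariant under isomorphism. The space $X_\xi$ is maximal: such a $g$ satisfies $(\xi;g(\xi))\in\gen{\xi;\xi}$, so by (C) it is a limit in measure of elementary functions.

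Suppose that $X_{(\xi,f/2)}$ were maximal. By Lemma~\ref{lem:model}, $(\eta,f)$ is admissible for every sequence $\eta$ in $L(X_{(\xi,f/2)})$. Hence $f$ would be $1$-Lipschitz on a set of full measure. Let $f'$ be a conditionally independent copy of $f$ given $\xi$. Both $(\xi,f/2)$ and $(\xi,f'/2)$ lie in that set almost surely, so
\[
|f-f'|\le\tfrac12|f-f'|.
\]
Then $f=f'$, and $f$ is a function of $\xi$, a contradiction. The two representations are therefore not isomorphic.

(iv)$\Leftrightarrow$(iii). Assume (iv). By (C) and the compactness of $\cF$, the set of functions $z\colon B\to[-R,R]$ with $(b;z(b))\in\cF$ is compact in $L^1(\beta)$. Every finite family of $1$-Lipschitz functions $X\to[-R,R]$, $X\in\cP$, has the joint law of a family in this set. This gives (iii).

If (iv) fails, take $f$ as above. By idempotence, any number of conditionally independent copies of $f$ given $b$ form an admissible tuple. They are the coordinate functions on a cube belonging to $\cP$, and their mutual $L^1$-distances all equal one positive constant. Thus (iii) fails.

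(iii)$\Rightarrow$(ii). Write $\cP=\sum_n\cP_n^{a_n}$ as in Theorem~\ref{thm:scale} with $r=\infty$. If $\nu\in\cL(\cP_n)$ is a law on $[-R,R]^l$, then $a_n\nu+(1-a_n)\delta_0\in\cL(\cP)$. So each $\cP_n$ inherits (iii). The pyramid $\X$ does not satisfy (iii), so by Remark~\ref{rem:M} each $\cP_n$ has finite observable diameter.

Consequently, for each $n$ and $\eps>0$ there is $R$ with the following property: every $1$-Lipschitz function on a member of $\cP_n$, after adding a constant, is within Ky Fan distance $\eps$ of its truncation to $[-R,R]$. Together with (iii), this shows that $\cP_n$ is concentrated.

(ii)$\Rightarrow$(iii). Two functions with values in $[-R,R]$ that are close modulo constants and have close means are close in $L^1$. Hence every concentrated pyramid satisfies (iii).

Let $\cP=\sum_n\cP_n^{a_n}$ with all $\cP_n$ concentrated. Choose a finite set $J_0$ with $2R\sum_{n\notin J_0}a_n<\eps/2$. The joint law of $l$ functions as in (iii) has the form $\sum_na_n\nu_n$, with $\nu_n\in\cL(\cP_n)$ on $[-R,R]^l$. For each $n\in J_0$, the $l$ coordinates fall into at most $C_n$ classes of $L^1(\nu_n)$-diameter less than $\eps/2$, where $C_n$ depends only on $\cP_n$, $R$ and $\eps$. If $l>\prod_{n\in J_0}C_n$, two coordinates share a class for every $n\in J_0$. Their $L^1$-distance is then less than $\eps$. This bounds $l$ and completes the proof.
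\end{proof}

\end{document}
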